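\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\sB}{\mathsf B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\weakc}{\stackrel{\mathrm d}{\longrightarrow}}
\newcommand{\Crit}{\mathbf{Crit}}
\DeclareMathOperator{\scl}{scl}

\begin{document}

\title[Critical percolation on $L^2$ graphons]{Scaling limits and universality: Critical percolation on $L^2$ graphons with an $L^3$ eigenfunction}
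\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a spectral criterion for a critical random graph with independent edges to have the Erd\H{o}s--R\'enyi metric scaling limit. As an application, we show that the critical random graph sampled from an irreducible $L^2$ graphon has this limit, on the usual scales, if and only if the leading eigenfunction is in $L^3$. No continuity or lower bound is assumed. The same dichotomy holds for deterministic weights in the critical window that approach the graphon at rate $o(n^{-1/6})$ in operator norm. Neither the exponent $2$ nor this rate can be improved. These results extend the $L^3$ graphon theorem of Baslingker, Bhamidi, Broutin, Sen and Wang, prove their conjecture for the kernel $x\vee y$, and answer their questions about the eigenfunction and the cut norm. They also cover critical percolation on every dense graph sequence with an irreducible limit.
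\end{abstract}
\maketitle

\section{Introduction}

At the point of phase transition, the large components of a random graph are expected to forget most details of the model. The reference case is the Erd\H{o}s--R\'enyi graph with edge probability $n^{-1}+\lambda n^{-4/3}$. Aldous \cite{Ald} found the limit law of its component sizes, which are of order $n^{2/3}$. Addario-Berry, Broutin and Goldschmidt \cite{ABG} showed that the components, with distances divided by $n^{1/3}$, converge to a sequence $\Crit(\lambda)$ of random compact spaces. One would like to know which inhomogeneous models share this limit.

For graphs with independent edges, the transition has been located in great generality \cite{BJR,BBCR,CMW}. Results inside the critical window have needed more structure. Rank-one kernels are treated in \cite{BSW,BDW}, component sizes in rank two in \cite{Cla}, and a class of transitive graphs including the hypercube in \cite{BBN}. Hu and Sun \cite{HS} recently obtained local limits of sizes and surpluses for finite-type kernels, for a class of continuous kernels, and for certain models with countably many types.

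The strongest metric result we know for general kernels is that of Baslingker, Bhamidi, Broutin, Sen and Wang \cite[Theorem 4.5]{B+}. They assume that the graphon and the edge weights are bounded in $L^3$, that the weights converge at rate $n^{-1/3}$ in operator norm, that no row of weights is too heavy, and that few weights are small. The last assumption lets them compare the graph with a multiplicative coalescent. It excludes graphons that vanish on a rectangle, and unweighted graphs of limiting density less than one. They ask whether an $L^3$ bound on the leading eigenfunction would suffice, and whether the cut norm can replace the operator norm \cite[Remark 4]{B+}.

\subsection{Main contributions of this paper}
Theorem \ref{thm:main} derives the limit $\Crit(\lambda)$ from a spectral gap and conditions on the Perron vector of the weight matrix. For an irreducible $L^2$ graphon with leading eigenfunction $\psi$, we then show that $\psi\in L^3$ is necessary and sufficient, both for deterministic and for sampled weights (Theorems \ref{thm:det} and \ref{thm:sample}). The assumptions on heavy rows and small weights disappear. The cut norm suffices for bounded weights (Corollary \ref{cor:cut}) but not in general (Proposition \ref{prop:sharp}).

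The proof adapts the last-in-first-out exploration used by Broutin, Duquesne and Wang \cite{BDW} in rank one. We weight vertices by the Perron vector, as is done for multitype trees in \cite{Mie}, and use tree-graph bounds in the manner of \cite{AN}. Beyond rank one, the drift of the exploration and the rate of surplus edges depend on which vertices have been seen. The main new step, Lemma \ref{lem:avg}, shows that a spectral gap averages this dependence out.

\medskip
\noindent\textit{\textbf{Organization of the paper:}}
Section \ref{sec:prelim} fixes notation. Sections \ref{sec:res} and \ref{sec:res2} state the results, which are proved in Sections \ref{sec:pf} and \ref{sec:pf2}. Section \ref{sec:disc} describes what remains open.

\subsection{Models}
Let $\beta_{ij}=\beta_{ji}\ge0$, $i,j\in[n]$, be weights depending on $n$, with $\beta_{ii}=0$. Put $a_{ij}=\beta_{ij}/n$ and $A=(a_{ij})$. The graphs $\cG(A)$ and $\widetilde\cG(A)$ on $[n]$ have independent edges, with probabilities $a_{ij}\wedge1$ and $1-e^{-a_{ij}}$ respectively. We write $\cC_i$ for the $i$-th largest component.

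An $L^p$ graphon is a symmetric nonnegative $W\in L^p([0,1]^2)$, and $T_Wf(x)=\int W(x,y)f(y)\,dy$. We call $W$ \emph{critical} if $T_W$ has norm $1$ on $L^2[0,1]$, and \emph{irreducible} if there is no set $E$ of measure in $(0,1)$ with $W=0$ a.e.\ on $E\times E^c$. For an irreducible critical $L^2$ graphon, $T_W$ is compact and $1$ is a simple eigenvalue, with an eigenfunction $\psi>0$ \cite[Lemma 5.15]{BJR}. We take $\|\psi\|_2=1$. Finally, $W_n$ is the step graphon equal to $\beta_{ij}$ on $(\frac{i-1}n,\frac in]\times(\frac{j-1}n,\frac jn]$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\|\cdot\|_p$ for the $\ell^p$ norm of a vector and the $L^p$ norm of a function. Without a subscript, $\|\cdot\|$ is the $2$-norm or the corresponding operator norm. Products, powers and inequalities of vectors are entrywise, as are inequalities of matrices. The symbol $\lesssim$ hides a constant independent of $n$, and whp means with probability tending to one.

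For a connected graph $\cC$, let $\scl(a,b)\cC$ be its vertex set with $a$ times the graph distance and $b$ times the counting measure. Its \emph{surplus} is $|E(\cC)|-|\cC|+1$. Sequences of compact metric measure spaces carry the product Gromov--Hausdorff--Prokhorov (GHP) topology; see \cite{ABGM}.

\subsection{The Erd\H{o}s--R\'enyi scaling limit}
Let $B$ be a standard Brownian motion, and put
\[
B_\lambda(t)=B(t)+\lambda t-t^2/2,\qquad \underline B_\lambda(t)=\inf_{u\le t}B_\lambda(u),\qquad \tilde B_\lambda=B_\lambda-\underline B_\lambda .
\]
Almost surely, the excursions of $\tilde B_\lambda$ have distinct lengths, only finitely many are longer than any given $\eps>0$, and their closures are the maximal intervals of constancy of $\underline B_\lambda$ \cite{Ald}.

Let $\cP$ be an independent unit-rate Poisson process on $\mathbb R_+^2$. Equip the $i$-th longest excursion interval $[l,r]$ with Lebesgue measure and the tree pseudometric $2\tilde B_\lambda(s)+2\tilde B_\lambda(t)-4\min_{[s,t]}\tilde B_\lambda$. For each $(t,z)\in\cP$ with $t\in[l,r]$ and $z<\tilde B_\lambda(t)$, identify $t$ with $\inf\{u>t:\tilde B_\lambda(u)\le z\}$. The quotient is the $i$-th entry of $\Crit(\lambda)$ \cite{ABG,ABGM}. Its surplus is the number of identifications.

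\subsection{A martingale limit theorem}
We use the following case of \cite[Theorem VIII.2.17]{JS}.

\begin{lem}\label{lem:JS}
Let $N^n$ be square-integrable martingales started at $0$, with jumps bounded by constants tending to $0$, and with $\langle N^n\rangle_t\to t$ in probability for each $t$. Then $N^n\weakc B$. Suppose also that $\Pi^n$ are adapted point processes on $\mathbb R_+^2$ with at most one point at each time, and that the compensator of $\Pi^n([0,t]\times[0,a])$ is continuous and tends to $at$ in probability for all $a,t$. Then $(N^n,\Pi^n)\weakc(B,\cP)$, with $B$ and $\cP$ independent.
\end{lem}

\section{Results: Universality}\label{sec:res}

Let $\rho\ge\rho_2\ge\cdots$ be the eigenvalues of $A$. Choose $w\ge0$ and define $L,M$ by
\[
Aw=\rho w,\qquad \sum_iw_i^3=1,\qquad L=\sum_iw_i^2,\qquad M=\sum_iw_i .
\]

\begin{ass}\label{ass:main} As $n\to\infty$:
\begin{enumerate}
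\item[(a)] $L(\rho-1)\to\lambda\in\mathbb R$ and $\limsup\rho_2<1$.
\item[(b)] $\max_iw_i\to0$ and $\sum_{i,j}w_i^2a_{ij}^2\to0$.
\item[(c)] $M/\sqrt n\to\infty$, and $\liminf\sum_iw_i^3\one\{w_i\le1/\theta_n\}>0$ for some $\theta_n$ with $\theta_n/\log n\to\infty$.
\end{enumerate}
\end{ass}

\begin{thm}\label{thm:main}
Under Condition \ref{ass:main}, the components of $\widetilde\cG(A)$ satisfy
\[
\big(\scl(1/L,1/M)\,\cC_i;\ i\ge1\big)\weakc\Crit(\lambda).
\]
If $\sum_{i,j}a_{ij}^2=O(1)$, the surpluses converge jointly with the spaces. If $\max a_{ij}\to0$, both statements also hold for $\cG(A)$.
\end{thm}

\begin{rem}\label{rem:c}
We always have $L\ge1/\max w_i$ and $M\ge L^2$. Part (c) is automatic when $L\gtrsim n^{1/3}$. Indeed, the set $J=\{i:w_i\le2/L\}$ has $\sum_Jw_i^2\ge L/2$, so $\sum_Jw_i^3\ge(L/2)^{3/2}n^{-1/2}$ by H\"older's inequality. Nothing is assumed about negative eigenvalues, so bipartite graphs are allowed.
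\end{rem}

\begin{rem}\label{rem:reg}
Consider percolation with $p=(1+\lambda n^{-1/3})/d$ on $d$-regular graphs whose second adjacency eigenvalue is at most $(1-\Delta)d$, with $\Delta>0$ fixed. Here $w_i=n^{-1/3}$, and Condition \ref{ass:main} says that $d/n^{1/3}\to\infty$. If instead $d=o(n^{1/3})$, counting nonbacktracking paths gives $\E\sum|\cC_i|^2=O(nd)=o(n^{4/3})$. So the second half of (b) cannot be dropped.
\end{rem}

\section{Results for the graphon models}\label{sec:res2}

Let $W$ be an irreducible critical $L^2$ graphon. All results in this section hold for both $\cG(A)$ and $\widetilde\cG(A)$. The next condition places a sequence of $L^2$ graphons $F_n$ in the critical window of $W$.

\begin{ass}\label{ass:win}
We have $n^{1/6}\|T_{F_n}-T_W\|\to0$ and $n^{1/3}\ip{\psi}{(T_{F_n}-T_W)\psi}\to\vartheta\in\mathbb R$.
\end{ass}

\subsection{The main results for graphons}

\begin{thm}\label{thm:det}
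Suppose that $F_n=W_n$ satisfies Condition \ref{ass:win}.
\begin{enumerate}
\item[(a)] If $\psi\in L^3$, then
\begin{equation}\label{eq:lim}
\Big(\scl\Big(\frac{\|\psi\|_3^2}{n^{1/3}},\ \frac{\|\psi\|_3}{\|\psi\|_1n^{2/3}}\Big)\cC_i;\ i\ge1\Big)\weakc\Crit\Big(\frac{\vartheta}{\|\psi\|_3^2}\Big).
\end{equation}
If also $\sup_n\|W_n\|_2<\infty$, the surpluses converge jointly.
\item[(b)] If $\psi\notin L^3$, then $|\cC_1|=o_P(n^{2/3})$.
\end{enumerate}
\end{thm}

The hypotheses of \cite[Theorems 4.5 and 4.6]{B+} imply that $W$ is irreducible and $\psi\in L^3$ \cite[Lemma 4.4 and its proof]{B+}. They include $n^{1/3}(T_{W_n}-T_W)\to T_H$ in norm for some kernel $H$, which gives Condition \ref{ass:win} with $\vartheta=\ip\psi{T_H\psi}$. Those theorems are therefore special cases of (a).

For $W$ proportional to $x\vee y$ and $\beta_{ij}=(1+\lambda n^{-1/3})W(i/n,j/n)$, $i\ne j$, we have $\|T_{W_n}-(1+\lambda n^{-1/3})T_W\|=O(1/n)$. Thus (a) also proves \cite[Conjecture 4.7]{B+}.

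\begin{thm}\label{thm:sample}
Suppose that $F_n$ satisfies Condition \ref{ass:win} and $\|F_n-W\|_2\to0$; for example, $F_n=(1+\vartheta n^{-1/3})W$. Let $\beta_{ij}=F_n(U_i,U_j)$ for $i\ne j$, where the $U_i$ are independent and uniform on $[0,1]$. If $\psi\in L^3$, then \eqref{eq:lim} holds, jointly with convergence of the surpluses. Otherwise $|\cC_1|=o_P(n^{2/3})$.
\end{thm}

\subsection{Bounded weights and the cut norm}
Write $\|F\|_\square=\sup_{E,E'}|\int_{E\times E'}F|$.

\begin{cor}\label{cor:cut}
Suppose that the weights are uniformly bounded. Then \eqref{eq:lim} holds, jointly with convergence of the surpluses, in each of the following cases:
\begin{enumerate}
\item[(a)] $\|W_n-W\|_\square\to0$ and $n^{1/3}(\rho-1)\to\vartheta$;
\item[(b)] $\|n^{1/3}(W_n-W)-H\|_\square\to0$ for some $H\in L^1$, and $\vartheta=\ip\psi{T_H\psi}$.
\end{enumerate}
\end{cor}

Case (a) needs no rate of convergence. It applies to any dense graph sequence with an irreducible limit, percolated with probability $1+\vartheta n^{-1/3}$ divided by the largest adjacency eigenvalue. This is the critical window for the model of \cite{BBCR}.

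\subsection{Sharpness}

\begin{prop}\label{prop:sharp}
\textup{(a)} For $W\equiv1$ there are weights with $1\le\beta_{ij}\le\log^2n$ for $i\ne j$ such that
\[
\|W_n-W\|_1=o(n^{-1/3}),\qquad\|W_n-W\|_2=O(n^{-1/6}),\qquad\|W_n-W\|_3\to0,
\]
but the scaling limit is $\Crit(1)$ instead of $\Crit(0)$.

\textup{(b)} There is a positive critical graphon $W\in\bigcap_{p<2}L^p$, with $T_W$ compact and $\psi\in L^3$, for which the weights $W(U_i,U_j)$ give $|\cC_1|=o_P(n^{2/3})$.
\end{prop}

By (a), the rate $o(n^{-1/6})$ cannot be relaxed to $O(n^{-1/6})$. Also by (a), the cut norm cannot replace the operator norm in \cite[Theorem 4.5]{B+}, even if all its other hypotheses are kept. By (b), Theorem \ref{thm:sample} fails for $L^p$ graphons when $p<2$.

\section{Proofs: Universality}\label{sec:pf}

Put $r_i=\sum_ja_{ij}^2\le\rho^2$ and $|f|_*^2=\sum_ir_if_i^2$. Condition \ref{ass:main}(b) says that $\|w\|_\infty+|w|_*\to0$.

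\subsection{Reductions}

\begin{lem}\label{lem:approx}
Suppose that $\limsup\rho_2<1$. Let $v\ge0$, with $\|v\|_3=1$, satisfy Condition \ref{ass:main}(b),(c) in place of $w$. If $\|Av-v\|\to0$ and $\ip v{Av-v}\to\lambda$, then Condition \ref{ass:main} holds, with $L\sim\|v\|^2$ and $M\sim\|v\|_1$.
\end{lem}

\begin{proof}
Write $v=\alpha w+e$ with $e\perp w$. The spectral gap gives $\|e\|\lesssim\|Ae-e\|\le\|Av-v\|\to0$. Hence $|\alpha-1|\le\|e\|_3\to0$, and
\[
\alpha^2L(\rho-1)=\ip v{Av-v}-\ip e{Ae-e}\to\lambda .
\]
We have $\|e\|_\infty+|e|_*\to0$ and $\|e\|_1=o(\sqrt n)$. The indices with $|e_i|>v_i/2$ contribute at most $8\|e\|_3^3$ to $\sum v_i^3$, and $v_i/3\le w_i\le2v_i$ for the other indices when $n$ is large. The remaining claims follow.
\end{proof}

If $\max a_{ij}\to0$, then $\cG(A)=\widetilde\cG(A+E)$, where $0\le E_{ij}=-\log(1-a_{ij})-a_{ij}\le a_{ij}^2$. We have $\|E\|\le\rho\max a_{ij}$, $\ip w{Ew}\le|w|_*^2$ and $(Ew)_i\le\rho\sqrt{r_i}\,w_i$. So Lemma \ref{lem:approx} applies to $A+E$ with $v=w$, and it suffices to treat $\widetilde\cG(A)$.

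No edge leaves the set $\{i:w_i=0\}$. If this set is nonempty, $A$ has norm at most $\rho_2$ on it. By path counting, the squared sizes of its components have expected sum $O(n)=o(M^2)$. We discard it and assume $w>0$. Below, $n$ is used only as an upper bound on the number of vertices.

\subsection{Resolvent estimates}
Fix an integer $K\ge1$. From now on, constants in $\lesssim$ may depend on $K$ but not on $\eps\in(0,1]$, and $n$ is large given $K$ and $\eps$. Let $S$ equal $(I-A)^{-1}$ on $w^\perp$ and $0$ on $w$. With $\zeta_\eps=(1-\frac1{\eps L})/\rho$, define
\[
G^\eps=\sum_{\ell\ge0}(\zeta_\eps A)^\ell=\eps ww^{\mathsf T}+R^\eps,\qquad\Gamma^\eps=AG^\eps .
\]
We omit the superscript when $\eps=1$. Since $R^\eps w=0$ and $\rho=1+O(1/L)$, the gap gives
\begin{equation}\label{eq:R}
\|S\|+\|R^\eps\|\lesssim1,\qquad\|S-R^\eps\|\lesssim\frac1{\eps L}.
\end{equation}
Also $Gw=Lw$, and entrywise,
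\begin{equation}\label{eq:G}
\sum_{0\le\ell\le2K\eps L}A^\ell\lesssim G^\eps,\qquad\sum_{1\le\ell\le2K\eps L}A^\ell\lesssim\Gamma^\eps\lesssim G^\eps .
\end{equation}
Put $b=G\one/M=w+R\one/M$. As $\|\one\|=o(M)$,
\begin{equation}\label{eq:b}
\|b-w\|\to0,\qquad\|b\|_3\to1,\qquad\|b\|_\infty+|b|_*\to0,\qquad\|\Gamma^\eps\one/M\|_3\le\eps+o(1).
\end{equation}

Cycles will be controlled by the form $\sB_\eps(f,g)=\sum_{k,j}f_kG_{kj}\Gamma^\eps_{kj}g_j$.

\begin{lem}\label{lem:bubble}
We have $\Gamma^\eps_{jj}\lesssim\eps w_j^2+r_j$, and for $f,g\ge0$,
\[
\sB_\eps(f,g)\lesssim\eps\|f\|_3\|g\|_3+\eps^{-1}|f|_*|g|_* .
\]
In particular, $\sB_\eps(b,w)\lesssim\eps+o(1)$.
\end{lem}

\begin{proof}
The first bound follows from $\Gamma^\eps=A+\zeta_\eps AG^\eps A$ and $a_{jj}=0$. Next, $\Gamma^\eps=\eps\rho ww^{\mathsf T}+R^\eps A$. The matrix $R^\eps A$ is symmetric, and its $j$-th column has squared norm $O(r_j)$. The inequalities of H\"older and Cauchy--Schwarz therefore give
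\[
\sum_{k,j}f_k(\Gamma^\eps_{kj})^2g_j\lesssim\eps^2\|f\|_3\|g\|_3+|f|_*|g|_* .
\]
Now write $G=I+\zeta_1\Gamma$. Use the diagonal bound for the term $I$, and $\Gamma_{kj}\Gamma^\eps_{kj}\le\eps\Gamma_{kj}^2+\eps^{-1}(\Gamma^\eps_{kj})^2$ for the other term.
\end{proof}

\subsection{The exploration}
Give each vertex $i$ a copy $I_i$ of $[0,1]$. For each $i<j$, take an independent Poisson process of intensity $a_{ij}$ on $I_i\times I_j$. Each point is an edge, with one end in $I_i$ and one in $I_j$. Merging parallel edges gives $\widetilde\cG(A)$. Give the vertices independent exponential clocks $\xi_i$ of mean $M$.

The exploration keeps a stack. Whenever the stack is empty, the undiscovered vertex with the smallest clock is put on it as a \emph{root}. The interval of the top vertex $v$ is scanned from left to right at speed $L/w_v$, and $v$ is removed when its scan is complete. Suppose the scan meets a new edge whose other end is in $I_j$. If $j$ is undiscovered, this is a \emph{tree edge}: we put $j$ on top and suspend the scan of $v$. Otherwise the other end is an unscanned point of a vertex on the stack, and we record a \emph{surplus edge}. The stack at time $t$ is the tree path from the current root to the top vertex $v_t$.

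Let $H_t$ be the number of vertices on the stack and $\Lambda_t$ the clock of the current root. Let $d_t$ and $q_t$ be the indicator vectors of the discovered vertices and of the roots so far. Let $x_t(i)$ be the scanned length of $I_i$. Time $0$ denotes the instant before the first root is inserted, and $(\cF_t)$ is the filtration of the exploration. Define
\[
y_t=d_t-x_t,\qquad h_t=Ax_t,\qquad c_t(j)=\int_0^td_u(j)\,\mathrm dh_u(j),\qquad m_t=d_t-q_t-h_t+c_t .
\]
An undiscovered vertex $j$ is found at rate $\mathrm dh_t(j)/\mathrm dt$. So the coordinates of $m$ are orthogonal martingales, each with at most one jump, and with brackets $h-c$. Since $\ip w{x_t}=Lt$ and $(I-A)x_t=m_t+q_t-c_t-y_t$,
\begin{equation}\label{eq:x}
x_t=tw+S(m_t+q_t-c_t-y_t).
\end{equation}

The \emph{load} of vertex $i$ is $w_iy_t(i)$, and $Z_t=\ip w{y_t}$ is the total load. With $N_t=\ip w{m_t}$,
\begin{equation}\label{eq:Y}
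Y_t:=Z_t-\ip w{q_t}=N_t+L(\rho-1)t-\ip w{c_t}.
\end{equation}
Since $Z\ge0$, and $Z$ vanishes just before each root is inserted,
\begin{equation}\label{eq:refl}
0\le Z_t-\big(Y_t-\inf\nolimits_{u\le t}Y_u\big)\le\|w\|_\infty .
\end{equation}
A \emph{top segment} consists of a vertex of the stack and all vertices above it. If its lowest vertex was inserted at time $\tau$, its load at time $t$ is
\begin{equation}\label{eq:up}
Z_t-Z_{\tau-}\le\|w\|_\infty+N_t-N_\tau+C(t-\tau).
\end{equation}

\begin{lem}\label{lem:path}
There is $\kappa>0$, independent of $K$, such that whp, uniformly over all times and all $k$, a top segment with $k$ vertices has load at least $\kappa k/L-o(1)$.
\end{lem}

\begin{proof}
Define the load of a path $i_0,\dots,i_\ell$ in the multigraph as $\sum_{k<\ell}w_{i_k}(1-u_k)$, where $u_k\in I_{i_k}$ is the end of its edge to $i_{k+1}$. It suffices to bound these loads from below.

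Let $\theta=\theta_n$. Let $D$ and $V$ be diagonal, with $D_{ii}=\int_0^1e^{-\theta w_iu}\,du$ and $V_{ii}=\theta w_i\wedge1$. Then $D^{-1}\ge I+V/2$. By Condition \ref{ass:main}(c), $\bar V:=\ip w{Vw}/L\gtrsim\theta/L$. Choose $\gamma\in(0,1)$ with $\rho_2/\rho\le1-\gamma$ for large $n$. Split a vector $g$ as $g^\parallel+g^\perp$, along $w$ and $w^\perp$. Then $\ip g{Vg}\ge\frac12\bar V\|g^\parallel\|^2-\|g^\perp\|^2$, and so
\[
\ip g{D^{-1}g}-\frac{\ip g{Ag}}\rho\ge\gamma\|g^\perp\|^2+\frac\gamma2\ip g{Vg}\ge\frac{\gamma\bar V}4\|g\|^2\ge\frac{\gamma\bar V}4\cdot\frac{\ip g{Ag}}\rho .
\]
Thus the nonnegative matrix $D^{1/2}AD^{1/2}$ has norm at most $\rho/(1+\gamma\bar V/4)\le e^{-\kappa\theta/L}$ for some $\kappa>0$.

The expected sum of $e^{-\theta\cdot\mathrm{load}}$ over paths with $\ell\ge1$ edges is therefore at most $\ip\one{(DA)^\ell\one}\le\rho ne^{-\kappa\theta(\ell-1)/L}$. So the probability that one of them has load below $\kappa(\ell-1)/L-3\theta^{-1}\log n$ is at most $\rho n^{-2}$. Sum over $\ell\le n$.
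\end{proof}

\subsection{First moment bounds}
Let $\sigma=\sigma_K$ be the first time at which $t=K$, or $H_t>KL$, or the stack is empty and all undiscovered clocks exceed $K$. In the last case we insert no new root and set $\Lambda_\sigma=K$. Until the last step of Proposition \ref{prop:walk}, all processes are frozen at $\sigma$.

Given $\cF_s$, the edges with both ends unscanned still form Poisson processes. Each undiscovered vertex independently has clock at most $K$ with probability at most $K/M$. By the Mecke formula, the expected number of occurrences of a configuration of distinct edges is the product of their intensities. We refer to the resulting union bounds, combined with \eqref{eq:G}, as \emph{path counting}.

On $\{s<\sigma\}$, put $\nu=d_\sigma-d_s$ and $\hat b=b+\Gamma y_s$. A vertex discovered in $(s,\sigma]$ ends a tree path of length at most $KL$. This path starts at a new root, or at an unscanned point of the stack at time $s$. Two such paths either have no new vertex in common, or have a last common new vertex $k$. Path counting gives
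\begin{equation}\label{eq:tg}
\E[\nu_j\mid\cF_s]\lesssim\hat b_j,\qquad\E[\nu_i\nu_j\mid\cF_s]\lesssim\hat b_i\hat b_j+\sum_k\hat b_kG_{ki}G_{kj}.
\end{equation}

Take $s=0$, so that $\hat b=b$. Both $\E\|wd_\sigma\|^2$ and $\E\sup_tN_t^2$ are $O(\ip{w^2}b)=O(1)$. Using $G=I+\zeta_1\Gamma$, we also get
\[
\E\|A(wd_\sigma)\|^2\lesssim\|wb\|^2+\sum_kb_k\|A(wG_{k\cdot})\|^2\lesssim\|wb\|^2+\sum_kb_kw_k^2r_k+\|w\|_\infty\sB_1(b,w)\to0 .
\]
With \eqref{eq:up}, this shows that
\begin{equation}\label{eq:apriori}
\sup_tZ_t=O_P(1),\qquad\|wd_\sigma\|=O_P(1),\qquad\|A(wd_\sigma)\|=o_P(1).
\end{equation}

\begin{lem}\label{lem:stack}
Both $\E\int_0^\sigma\ip{y_t}{(A+A^2)y_t}\,dt$ and $\E\int_0^\sigma|Z_t-H_t/(2L)|\,dt$ tend to $0$.
\end{lem}

\begin{proof}
Let $(X_k)$ be the Markov chain with initial law $w/M$ and transition matrix $Q_{ij}=a_{ij}w_j/(\rho w_i)$. Let $(U_k)$ be independent uniform variables on $[0,1]$, independent of the chain. Describe the stack by the list of pairs $(i,y_t(i))$, from bottom to top. A vertex $v$ is on top for total time at most $w_v/L$, and
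\[
M^{-1}a_{i_0i_1}\cdots a_{i_{\ell-1}i_\ell}w_{i_\ell}=\rho^\ell\,\pr(X_0=i_0,\dots,X_\ell=i_\ell).
\]
Ends of edges are uniformly placed, so path counting gives, for $\Phi\ge0$,
\begin{equation}\label{eq:m21}
\E\int_0^\sigma\Phi(\text{stack at }t)\,dt\lesssim\frac1L\sum_{\ell\le KL}\E\,\Phi\big((X_k,U_k)_{0\le k\le\ell}\big).
\end{equation}
By \eqref{eq:G},
\begin{equation}\label{eq:occ}
\sum_{k\le2KL}\pr(X_k=j)\lesssim b_jw_j,\qquad\sum_{k\le k'\le KL}\pr(X_k=i,X_{k'}=j)\lesssim b_iG_{ij}w_j .
\end{equation}
As $A+A^2\lesssim\Gamma^\eps$, the first expectation in the lemma is $O(\sB_\eps(b,w))$ for every $\eps$. It therefore tends to $0$.

For the second, we show that $\sum_{k\le\ell}(U_kw_{X_k}-\frac1{2L})\to0$ in $L^1$, uniformly in $\ell\le KL$. The sum $\sum_{k\le\ell}(U_k-\frac12)w_{X_k}$ has second moment $O(\sum_jb_jw_j^3)=o(1)$. It remains to treat $\sum_{k\le\ell}(w_{X_k}-1/L)$.

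The vector $w^2-w/L$ is orthogonal to $w$. Hence it equals $(I-A/\rho)f$ for some $f$ with $\|f\|\lesssim\|w^2\|\to0$. Then $\varphi=f/w$ solves $(I-Q)\varphi=w-\one/L$. For any function $\chi$, the sum $\sum_{k\le\ell}(I-Q)\chi(X_k)$ equals $\chi(X_0)-\chi(X_{\ell+1})$ plus a martingale with increments $\chi(X_{k+1})-Q\chi(X_k)$. By \eqref{eq:occ}, its $L^1$ norm is at most a constant times
\[
\min\Big\{\sum_jb_jw_j|\chi_j|,\ \Big(\sum_jb_jw_j\chi_j^2\Big)^{1/2}\Big\}.
\]
Let $J=\{j:b_j>2w_j\}$. For $\chi=\varphi\one_J$ the first expression is at most $2\|b-w\|\|f\|$. For $\chi=\varphi\one_{J^c}$ the second is at most $\sqrt2\|f\|$. Both tend to $0$.
\end{proof}

Call a time $s$ \emph{good} if, for every $K$,
\[
\one\{s<\sigma\}\big(\ip{y_s}{Ay_s}+\|Ay_s\|\big)=o_P(1).
\]
Time $0$ is good. It suffices to prove Theorem \ref{thm:main} along a further subsequence of any given subsequence. By Lemma \ref{lem:stack} and a diagonal argument, we may therefore assume that almost every time is good.

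\subsection{Averaging}

\begin{lem}\label{lem:err}
Let $s$ be good, and let $g$ be an $\cF_s$-measurable vector with $\|g\|=o_P(1)$. Then
\[
\sup_{t\ge s}|\ip g{m_t-m_s}|+\ip{|g|}{q_\sigma-q_s}+\ip{|g|}{c_\sigma-c_s}=o_P(1).
\]
\end{lem}

\begin{proof}
Work on $\{s<\sigma\}$ and condition on $\cF_s$. By Doob's inequality, the first term has second moment at most $4\|g\|^2$. The second has mean at most $K\|g\|_1/M\le K\sqrt n\|g\|/M$.

For the third, $x_\sigma-x_s\le y_s+\nu$ gives
\[
c_\sigma-c_s\le Ay_s+d_s\,(A\nu)+\nu\,(A\nu).
\]
We have $A\hat b\lesssim\hat b$ by \eqref{eq:G}. So by \eqref{eq:tg}, the conditional mean of the third term is at most a constant times
\[
\|g\|\,\|Ay_s\|+\|g\|\,\|d_s\hat b\|+\|g\|_3\|\hat b\|_3^2+\sB_1(\hat b,|g|).
\]
Now $\hat b=(1+\rho Z_s)w+(b-w)+RAy_s$, and the last two vectors have norm $o_P(1)$. By \eqref{eq:apriori}, each of $\|d_s\hat b\|$, $\|\hat b\|_3$ and $|\hat b|_*$ is $O_P(1)$. Lemma \ref{lem:bubble} shows that the display is $O_P(\|g\|)$.
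\end{proof}

\begin{lem}\label{lem:avg}
Let $s$ be good. Let $p\ge0$ be $\cF_s$-measurable, with $\ip pw=O_P(1)$ and $\|Ap\|=o_P(1)$. Put $\mathcal E_t=\ip p{h_t-h_s}-(t-s)\ip pw$.
\begin{enumerate}
\item[(a)] For good $t>s$, on $\{t<\sigma\}$ we have $|\mathcal E_t|\le\ip p{Ay_s}+\ip p{Ay_t}+o_P(1)$.
\item[(b)] On $\{s<\sigma\}$ we have $\sup_{s\le t\le\sigma}\mathcal E_t\le\ip p{Ay_s}+o_P(1)$.
\end{enumerate}
At a good time $u<\sigma$, the term $\ip p{Ay_u}$ is $o_P(1)$ if $\|p\|=O_P(1)$, and also on the event $\{p\le y_u\}$.
\end{lem}

\begin{proof}
Let $g=SAp$, so that $\|g\|=o_P(1)$. By \eqref{eq:x} and Lemma \ref{lem:err}, uniformly in $t\in[s,\sigma]$,
\[
\mathcal E_t=\ip g{y_s}-\ip g{y_t}+o_P(1).
\]
The identity $S=I-ww^{\mathsf T}/L+SA$ gives
\[
\ip g{y_u}=\ip p{Ay_u}-\rho\ip pwZ_u/L+\ip g{Ay_u}.
\]
At a good time $u<\sigma$ the last two terms are $o_P(1)$. This proves (a).

For (b), we use the positivity of $G^\eps$. For all $t\le\sigma$ we have $\|y_t\|^2\le KL+1$, so \eqref{eq:R} gives
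\begin{align*}
\ip g{y_t}&=\ip{G^\eps Ap}{y_t}-\eps\rho\ip pwZ_t+\ip{(S-R^\eps)Ap}{y_t}\\
&\ge-\eps\rho\ip pw\sup_uZ_u-\frac{C\|Ap\|}{\eps\sqrt L}.
\end{align*}
Let $n\to\infty$ and then $\eps\to0$. The last assertion follows from the definition of a good time.
\end{proof}

\subsection{Convergence of the load and the height}

\begin{prop}\label{prop:walk}
For each $T$, $\lim_{K\to\infty}\limsup_n\pr(\sigma_K\le T)=0$. For the unstopped exploration, jointly and uniformly on compact sets,
\[
\big(N_t,\ Z_t,\ \Lambda_t,\ H_t/L,\ \ip\one{d_t}/M\big)_{t\ge0}\weakc\big(B(t),\ \tilde B_\lambda(t),\ -\underline B_\lambda(t),\ 2\tilde B_\lambda(t),\ t\big)_{t\ge0}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: variance and volume.} The vectors $p=w^2$ and $p=\one/M$ have $\|p\|\to0$ and $\ip pw=1$. Apply Lemma \ref{lem:avg} with $s=0$. Since $h$ is nondecreasing and good times are dense, $\ip p{h_t}=t+o_P(1)$ uniformly on $[0,\sigma]$. By Lemma \ref{lem:err}, each of
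\begin{equation}\label{eq:lln}
\langle N\rangle_t=\ip{w^2}{h_t-c_t},\qquad\ip{w^2}{d_t},\qquad\ip\one{d_t}/M
\end{equation}
is also $t+o_P(1)$ uniformly on $[0,\sigma]$. Continue $N$ after $\sigma$ by an independent Brownian motion. By Lemma \ref{lem:JS}, the continued process converges to $B$.

\emph{Step 2: drift.} Cover $[0,K]$ by a finite grid of good times with mesh at most $\delta$. Let $\underline u$ be the last grid point before $u$. Then
\[
\ip w{c_t}=\int_0^t\ip{wd_{\underline u}}{\mathrm dh_u}+\int_0^t\ip{w(d_u-d_{\underline u})}{\mathrm dh_u}.
\]
At each grid point $s$, Lemma \ref{lem:avg} applies to $p=wd_s$, by \eqref{eq:apriori}. On $\{s<\sigma\}$ we have $\ip pw=s+o_P(1)$, by \eqref{eq:lln}. Use part (a) on complete grid intervals and part (b) on the last one. This shows that the first integral is $t^2/2+O(K\delta)+o_P(1)$, uniformly on $[0,\sigma]$.

A pair $(i,j)$ contributes at most $a_{ij}w_j$ to the second integral. It contributes only if $i$ is on top at a time $u$ within $\delta$ after the discovery of $j$. The vertices on the stack at time $u$ that are not on the path from a root to $j$ form a top segment inserted after $j$. Fix $\eps$. By \eqref{eq:up}, Step 1 and Lemma \ref{lem:path}, all these segments have at most $\eps L$ vertices, outside an event whose probability vanishes as $n\to\infty$ and then $\delta\to0$.

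Outside that event, there are two cases. Either $i$ and $j$ are in different trees and $i$ is within $\eps L$ of its root, or $i$ is within $\eps L$ of their last common ancestor $k$. By path counting, the expected sum of $a_{ij}w_j$ over such pairs is at most a constant times
\[
\sum_{i,j}a_{ij}w_j\Big(\frac{(G^\eps\one)_i}Mb_j+\sum_kb_kG^\eps_{ki}G_{kj}\Big)=\ip{wb}{\Gamma^\eps\one/M}+\sB_\eps(b,w)\lesssim\eps+o(1).
\]
Here we used \eqref{eq:b} and Lemma \ref{lem:bubble}. Let $n\to\infty$, $\delta\to0$ and $\eps\to0$, in that order. By \eqref{eq:Y},
\begin{equation}\label{eq:drift}
\sup_{t\le\sigma}|Y_t-N_t-\lambda t+t^2/2|=o_P(1).
\end{equation}

\emph{Step 3: roots.} For $a\le K$, the sum $\sum_iw_i\one\{\xi_i\le a\}$ has mean $a+o(1)$ and variance at most $KL/M\to0$. By monotonicity it is $a+o_P(1)$ uniformly in $a\le K$. At $a=\Lambda_t$, it differs from $\ip w{q_t}$ only through discovered non-root vertices with clock at most $K$. By path counting, their expected total weight is $O(\ip wb/M)=O(L/M)$. Hence $\ip w{q_t}=\Lambda_t+o_P(1)$ uniformly on $[0,\sigma]$.

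\emph{Step 4: removing the cutoff.} Suppose that $\sigma\le T<K$. If $H_\sigma>KL$, then $Z_\sigma\ge\kappa K-o(1)$ whp, by Lemma \ref{lem:path}. Otherwise $Y_\sigma=-K+o_P(1)$, by Step 3. By \eqref{eq:refl}, in both cases $\sup_{t\le\sigma}|Y_t|\ge(1\wedge\frac\kappa2)K-o_P(1)$. The first claim now follows from \eqref{eq:drift} and Step 1. So does the convergence of all coordinates except $H/L$.

For $s<t$, the vertices on the stack at one of these times but not the other form a top segment. Its load is at most the oscillation of $Z$ on $[s,t]$. By Lemma \ref{lem:path}, $|H_t-H_s|/L$ is whp at most $\kappa^{-1}$ times this oscillation, plus a uniform $o(1)$. Thus $H/L$ is tight with continuous limits. Lemma \ref{lem:stack} identifies the limit as $2\tilde B_\lambda$.
\end{proof}

By the first claim of the proposition, the preceding statements in probability hold for the unstopped exploration on bounded time intervals.

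\subsection{Surplus edges}
Lay the unscanned parts of the stack along $[0,Z_t]$, in the reverse of the order in which they will be scanned, giving vertex $j$ length $w_jy_t(j)$. This assigns a \emph{level} to each unscanned point. The point keeps its level until it is scanned, which happens when $Z$ next descends to that level. For $a\le Z_t$, let $y_t^{[a]}(j)$ be the length of the unscanned part of $I_j$ with level at most $a$. Thus $\ip w{y_t^{[a]}}=a^+$.

Record a surplus edge as the point $(t,z)$, where $t$ is the time it is found and $z$ is the level of its other end. It joins $v_t$ to $v_{t'}$, where $t'=\inf\{u>t:Z_u\le z\}$. Fix $\eta>0$. Call the edge \emph{long} if $z\le Z_t-\eta$, and \emph{short} otherwise. Let $\Pi^\eta$ consist of the points of the long edges, together with the points of an independent unit-rate Poisson process that satisfy $z>Z_{t-}-\eta$.

\begin{lem}\label{lem:long}
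Jointly with Proposition \ref{prop:walk}, $\Pi^\eta\weakc\cP$, with $\cP$ independent of $B$.
\end{lem}

\begin{proof}
Fix $a>0$ and put $\alpha_u=a\wedge(Z_u-\eta)$. The compensator of $\Pi^\eta([0,t]\times[0,a])$ is
\[
\int_0^t\ip{y_u^{[\alpha_u]}}{\mathrm dh_u}+\int_0^t(a-\alpha_u^+)\,du .
\]
Let $0<\omega<\eta/2$. Take a grid of good times so fine that, with probability close to one, $Z$ oscillates by at most $\omega$ on each grid interval $[s,s']$. On this event, the part of the stack up to level $\alpha_s+\omega$ does not change during $[s,s']$. So the $\cF_s$-measurable vectors $p_\pm=y_s^{[\alpha_s\pm\omega]}$ satisfy
\[
p_-\le y_u^{[\alpha_u]}\le p_+\le y_u\qquad(s\le u\le s').
\]
Also $\|Ap_\pm\|\le\|Ay_s\|=o_P(1)$. Lemma \ref{lem:avg}(a) gives $\ip{p_\pm}{h_{s'}-h_s}=(s'-s)(\alpha_s\pm\omega)^++o_P(1)$. Hence the compensator is $at+O(\omega t)+o_P(1)$ at grid times. Let $\omega\to0$ and use monotonicity in $t$. Lemma \ref{lem:JS} now applies.
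\end{proof}

Short edges may be numerous, but they will not affect distances. Call a tree edge \emph{covered} if it lies on the tree path between the ends of a short edge found by time $\sigma$. Let $\Theta$ be the amount of time in $[0,\sigma]$ during which the stack contains a covered edge. Let $\mathcal A$ be the event in Lemma \ref{lem:path}.

\begin{lem}\label{lem:short}
For $\eta\le\kappa/2$, $\E[\Theta;\mathcal A]\lesssim\eta+o(1)$. If $\sum_{i,j}a_{ij}^2=O(1)$, the same bound holds with $\Theta$ replaced by the number of short edges found by time $\sigma$.
\end{lem}

\begin{proof}
On $\mathcal A$, each short edge closes a cycle of length at most $\eps L$ with the tree, where $\eps=2\eta/\kappa$. Suppose that such an edge joins $i$ to its ancestor $k$, and covers an edge of a stack with top vertex $v$. Then $k$ is on that stack. Let $l$ be the last common ancestor of $i$ and $v$.

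We obtain four edge-disjoint paths: from a root to $k$, from $k$ to $l$, from $l$ to $v$, and from $l$ through $i$ back to $k$. The last has length between $1$ and $\eps L$. By path counting and $Gw=Lw$,
\[
\E[\Theta;\mathcal A]\lesssim\sum_{k,l,v}b_kG_{kl}\Gamma^\eps_{lk}G_{lv}\frac{w_v}L=\sB_\eps(b,w)\lesssim\eps+o(1).
\]
Similarly, the expected number of short edges on $\mathcal A$ is $O(\sum_kb_k\Gamma^\eps_{kk})$. By Lemma \ref{lem:bubble}, this is $O(\eps+\|b\|_\infty\sum_kr_k)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
When discussing limits of paths, we use a Skorokhod representation of Proposition \ref{prop:walk} and Lemma \ref{lem:long}.

\emph{Components and excursions.} Components are explored during the intervals of constancy of $\Lambda$. Let $(l,r)$ be an excursion interval of $\tilde B_\lambda$. On compact subintervals $Z$ stays away from $0$, so no root is inserted there. On the other hand, $\underline B_\lambda$ is nonconstant just before $l$ and just after $r$, so roots are inserted near both points. Hence the interval of some component converges to $[l,r]$. Conversely, $\underline B_\lambda$ is constant on any limit of component intervals, so there are no other macroscopic intervals in bounded time. By Proposition \ref{prop:walk}, $|\cC|/M$ is the length of the interval of $\cC$, up to a uniform $o(1)$.

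We next rule out large components that are found late, by a size-biasing argument as in \cite{Ald}. Let $E_k$ be the event that some component with at least $\eps M$ vertices has all its clocks above $k$. Condition on the graph and on the set of vertices with clock at most $k$. On $E_k$, a chosen such component has a clock in $(k,k+1]$ with probability at least $1-e^{-\eps}$. In that case it is explored before $\Lambda$ exceeds $k+1$, which takes time $O_P(1)$. Therefore
\[
(1-e^{-\eps})\limsup_n\pr(E_k)\le\pr\big(\tilde B_\lambda\text{ has an excursion of length}\ge\eps\text{ on which }\underline B_\lambda\le-k\big).
\]
The right side tends to $0$ as $k\to\infty$. It follows that $\cC_i$ corresponds to the $i$-th longest excursion, for each fixed $i$.

\emph{Long edges.} Let $\cC_i^\eta$ be $\cC_i$ with its short edges deleted. Within a component, the tree distance between $v_s$ and $v_t$ is $H_s+H_t-2\min_{[s,t]}H$. The counting measure is the image of the Stieltjes measure of $\ip\one{d_t}$ under $t\mapsto v_t$. Relate $v_t$ to the point $t$ of the limiting tree, after an affine change of time matching the two intervals. By Proposition \ref{prop:walk}, this correspondence has vanishing distortion after rescaling, and the measures converge.

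By Lemma \ref{lem:long}, the finitely many points $(t,z)$ of long edges converge to the points of $\cP$ below $\tilde B_\lambda-\eta$. The times $t'$ also converge, since almost surely no such $z$ is a local minimum value of $\tilde B_\lambda$. A geodesic uses each added edge at most once, so the distortion still vanishes after these edges are added (compare \cite[Lemma 4.2]{ABGM}). Thus $(\scl(1/L,1/M)\cC_i^\eta;\ i\ge1)$ converges to the version of $\Crit(\lambda)$ built from the points below $\tilde B_\lambda-\eta$. Each entry of this version equals that of $\Crit(\lambda)$ with probability tending to one as $\eta\to0$.

\emph{Short edges.} Fix $i$. Choose $T$, and then $K$, so that with probability close to one $\cC_i$ is explored by time $T$ and $T<\sigma$. For $\alpha>0$, call a tree edge of $\cC_i$ a \emph{trunk edge} if it stays on the stack for time at least $\alpha$. Deleting the trunk edges cuts the tree into pieces of height at most
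\[
\Omega=1+\sup\{|H_t-H_s|:s,t\le T,\ |t-s|\le\alpha\}.
\]
A covered trunk edge forces $\Theta\ge\alpha$. By Lemma \ref{lem:short}, this has probability $O(\eta/\alpha)+o(1)$.

Suppose that no trunk edge is covered. Then each short edge has both ends in one piece. A path without long edges must therefore cross every trunk edge that separates its endpoints in the tree. Its length is at least their tree distance minus $2\Omega$. If $\cC_i$ has $J$ long edges, cutting a geodesic at these edges shows that the two graph distances satisfy
\[
0\le\operatorname{dist}_{\cC_i^\eta}-\operatorname{dist}_{\cC_i}\le2(J+1)\Omega .
\]
The limit of $J$ is bounded by the limiting surplus, which does not depend on $\eta$. Also $\Omega/L\to0$ in probability as $n\to\infty$ and then $\alpha\to0$. Letting $n\to\infty$, $\eta\to0$ and $\alpha\to0$, in that order, proves the GHP convergence.

\emph{Surplus.} Suppose that $\sum a_{ij}^2=O(1)$. By Lemma \ref{lem:short}, a short edge is found by time $\sigma$ with probability $O(\eta)+o(1)$. A long edge cannot be parallel to a tree edge once $2\|w\|_\infty<\eta$. Two parallel long edges have levels within $\|w\|_\infty$ of each other, which whp does not occur before time $T$, by Lemma \ref{lem:long}. So the surplus of $\cC_i$ equals $J$ with probability close to one, and it converges as claimed. \qed

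\section{Proofs: Graphon models}\label{sec:pf2}

Suppose that $\psi\in L^3$ and $\limsup\rho_2<1$. Suppose also that we find vectors $v\ge0$ with
\begin{gather}
\frac1n\sum_iv_i^k\to\int\psi^k\quad(k=1,2,3),\qquad\max_iv_i=o(n^{1/3}),\qquad\sum_iv_i^2r_i=o(n^{2/3}),\label{eq:v1}\\
\frac1n\|Av-v\|^2=o(n^{-1/3}),\qquad\frac1n\ip v{Av-v}=(\vartheta+o(1))n^{-1/3}.\label{eq:v2}
\end{gather}
By Remark \ref{rem:c}, Lemma \ref{lem:approx} applies to $v/\|v\|_3$. It gives Condition \ref{ass:main} with
\[
L\sim n^{1/3}/\|\psi\|_3^2,\qquad M\sim n^{2/3}\|\psi\|_1/\|\psi\|_3,\qquad\lambda=\vartheta/\|\psi\|_3^2 .
\]
If in addition $\max a_{ij}\to0$, Theorem \ref{thm:main} gives \eqref{eq:lim} for both graphs. For the surpluses, note that $\sum a_{ij}^2=\|W_n\|_2^2$. Below, $T=T_W$ and $T_n=T_{F_n}$.

\subsection{Proof of Theorem \ref{thm:det}(a)}
On step functions, $T_n$ acts as $A$. Since $\|T_n-T\|\to0$, we have $\limsup\rho_2<1$. Let $f_i$ be $\sqrt n$ times the indicator of $(\frac{i-1}n,\frac in]$. Then
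\begin{equation}\label{eq:ri}
r_i=\|T_nf_i\|^2\le2\|Tf_i\|^2+o(n^{-1/3})\le2\int_{(i-1)/n}^{i/n}\int_0^1W^2+o(n^{-1/3}),
\end{equation}
uniformly in $i$. In particular $\max a_{ij}\to0$, whether or not $\psi\in L^3$.

Let $P$ be the orthogonal projection onto step functions, and let $v$ list the values of $P\psi$. We have $P\psi\to\psi$ in $L^3$, and $v_i^3/n\le\int_{(i-1)/n}^{i/n}\psi^3$. With \eqref{eq:ri}, this gives \eqref{eq:v1}. Since $T_n=PT_nP$,
\[
(T_n-I)P\psi=P(T_n-T)\psi,\qquad\psi-P\psi=(I-P)(T-T_n)\psi .
\]
Both functions have norm $o(n^{-1/6})$. Finally,
\[
\ip{P\psi}{(T_n-I)P\psi}=\ip\psi{(T_n-T)\psi}+\|\psi-P\psi\|^2 .
\]
This proves \eqref{eq:v2}. \qed

\subsection{Proof of Theorem \ref{thm:sample} when $\psi\in L^3$}
It suffices to check the hypotheses in probability. We may then pass to subsequences along which they hold almost surely, and condition on $(U_i)$.

By \cite[Theorem 3.1]{KG}, for $W\in L^2$ the spectrum of the matrix $(n^{-1}W(U_i,U_j)\one\{i\ne j\})$ converges almost surely to that of $T$, in $\ell^2$ after reordering. This matrix differs from $A$ by $o_P(1)$ in Hilbert--Schmidt norm, because $\|F_n-W\|_2\to0$. So $\rho_2$ is whp bounded away from $1$. The law of large numbers for $U$-statistics likewise gives $\sum a_{ij}^2\to\|W\|_2^2$ in probability. A union bound and the uniform integrability of $F_n^2$ give $\max a_{ij}=o_P(1)$.

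Choose $\tau_n\to\infty$ with $\tau_n/n^{1/3}\to0$ so slowly that $\tau_n^{-1}\int\psi^3\one\{\psi>\tau_n\}=o(n^{-1/3})$. Put $\phi=\psi\one\{\psi\le\tau_n\}$ and $v_i=\phi(U_i)$. Then \eqref{eq:v1} holds in probability. Both $\|\psi-\phi\|$ and $\|(T_n-I)\psi\|$ are $o(n^{-1/6})$, so
\[
\|(T_n-I)\phi\|=o(n^{-1/6}),\qquad\ip\phi{(T_n-I)\phi}=(\vartheta+o(1))n^{-1/3}.
\]
Conditioning the $i$-th coordinate of $Av$ on $U_i$, we find that
\[
\frac1n\E\|Av-v\|^2\le\big\|(1-\tfrac1n)T_n\phi-\phi\big\|^2+\frac{\tau_n^2}n\|F_n\|_2^2=o(n^{-1/3}).
\]
The variable $n^{-1}\ip v{Av-v}$ has mean $(\vartheta+o(1))n^{-1/3}$. By the variance formula for $U$-statistics, its variance is at most a constant times
\[
\frac1n\int\big((\phi\,T_n\phi)^2+\phi^4\big)+\frac{\tau_n^4}{n^2}\|F_n\|_2^2\lesssim\frac{\tau_n+\tau_n^2\|(T_n-I)\phi\|^2}n+\frac{\tau_n^4}{n^2}=o(n^{-2/3}).
\]
So \eqref{eq:v2} holds in probability. \qed

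\subsection{Proofs of Theorems \ref{thm:det} and \ref{thm:sample} when $\psi\notin L^3$}
We dominate each component by a branching process. For deterministic weights, a particle of type $i$ has a child of type $j$ with probability $a_{ij}$, independently over $j$. In this case put $\delta_n=\max a_{ij}$, which tends to $0$ by \eqref{eq:ri}.

For sampled weights, use a Poisson number of vertices with mean $n+n^{3/5}$ and the same edge rule. This graph contains the original one whp. The component of a point of type $x$ is dominated by the Poisson branching process with kernel $(1+n^{-2/5})F_n$. This kernel still satisfies Condition \ref{ass:win}; we rename it $F_n$ and put $\delta_n=0$.

Let $X$ be the total progeny and $q(x)=1-\E_xe^{-X/n^{2/3}}$, viewed as a step function in the first case. Decomposing at the first generation gives, in both cases,
\begin{equation}\label{eq:q}
q+q^2/2\le-\log(1-q)\le n^{-2/3}+T_n(q+\delta_nq^2).
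\end{equation}
Let $\psi_n\ge0$ be the unit leading eigenfunction of $T_n$. Decomposing $\psi$ along $\psi_n$, as in Lemma \ref{lem:approx}, shows that $\psi_n\to\psi$ in $L^2$ and $\|T_n\|=1+O(n^{-1/3})$.

Suppose that $\|q\|\gtrsim n^{-1/3}$ along a subsequence, and put $f_n=q/\|q\|$. Pairing \eqref{eq:q} with $q$ gives $\ip{f_n}{Tf_n}\to1$, so $f_n\to\psi$ in $L^2$. Pairing it with $\psi_n$ gives
\[
(\tfrac12-o(1))\ip{\psi_n}{q^2}\le n^{-2/3}+O(n^{-1/3})\|q\|\lesssim\|q\|^2 .
\]
Thus $\int\psi_nf_n^2$ is bounded, and Fatou's lemma yields $\psi\in L^3$, a contradiction.

Hence $\int q=o(n^{-1/3})$. For each $\eps>0$, the expected number of vertices in components of size at least $\eps n^{2/3}$ is at most $2n(1-e^{-\eps})^{-1}\int q=o(n^{2/3})$. Markov's inequality completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:cut}}
Here $T_n=T_{W_n}$, and both $W$ and $\psi$ are bounded. We use the inequality $\|T_F\|\le C(\|F\|_\infty\|F\|_\square)^{1/2}$ \cite[Lemma E.6]{Jan}.

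In case (a) it gives $\|T_n-T\|\to0$. So $\limsup\rho_2<1$, and the unit leading eigenfunctions $\psi_n$ converge to $\psi$ in $L^2$. They are uniformly bounded, as $\psi_n=T_n\psi_n/\rho$. The vector of values of $\psi_n$ therefore satisfies \eqref{eq:v1} and \eqref{eq:v2}.

In case (b), testing against the bounded function $\psi$ gives the second half of Condition \ref{ass:win}. Choose a bounded $H'$ with $\|H-H'\|_1\le\eps$, and apply the inequality to $W_n-W-n^{-1/3}H'$. This gives $\limsup n^{1/6}\|T_n-T\|\lesssim\sqrt\eps$. As $\eps$ is arbitrary, Theorem \ref{thm:det} applies. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}
(a) Let $v_i=\log n$ for $i\le n^{2/3}/\log^2n$, and $v_i=1$ otherwise. Put $\beta_{ij}=v_iv_j$ for $i\ne j$. The three norm bounds follow by direct computation. We have $\rho_2\le0$ and
\[
Av=\frac{\|v\|^2}nv-\frac{v^3}n,\qquad\frac{\|v\|^2}n=1+(1+o(1))n^{-1/3}.
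\]
So \eqref{eq:v1} and \eqref{eq:v2} hold with $\psi\equiv1$ and $\vartheta=1$.

(b) Partition $[0,1]$ into sets $E_1,E_2,\dots$, where $E_k$ has measure $8^{-k}k^{-2}$ for $k\ge2$. For $k\ge2$, split $E_k$ into $k^{11}$ blocks of equal measure. Let $V(x,y)=8^kk^{12}$ if $x$ and $y$ lie in the same block of $E_k$, and $V=0$ elsewhere. Then $T_V$ is compact, has norm $1/2$, and multiplies $\one_{E_k}$ by $1/k$ for $k\ge2$. Also $\int V^p=\sum_{k\ge2}8^{-k(2-p)}k^{12p-15}$ is finite for $p<2$.

Let $\phi=c2^k$ on $E_k$, with $c>0$ chosen so that $\ip\phi{(I-T_V)^{-1}\phi}=1$. Put $W(x,y)=V(x,y)+\phi(x)\phi(y)$. The positive function $(I-T_V)^{-1}\phi\le2\phi$ lies in $L^3$ and is fixed by $T_W$. Hence $W$ is critical and $\psi\in L^3$.

The edge probabilities are at most $W'(U_i,U_j)/n$, where $W'$ is defined with $V\wedge n$ in place of $V$. Let $k$ be minimal with $8^kk^{12}\ge2n$, so that $2^kk^4\lesssim n^{1/3}$. Truncation at least halves $V$ on $E_k\times E_k$. So $R'=(I-T_{V\wedge n})^{-1}$ satisfies $1-\ip\phi{R'\phi}\gtrsim2^{-k}k^{-3}$. Counting paths gives
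\[
\frac1n\E\sum_i|\cC_i|^2\le\sum_{\ell\ge0}\ip1{T_{W'}^\ell1}=\ip1{R'1}+\frac{\ip1{R'\phi}^2}{1-\ip\phi{R'\phi}}\lesssim2^kk^3=o(n^{1/3}).
\]
Thus $|\cC_1|=o_P(n^{2/3})$. \qed

\section{Discussion}\label{sec:disc}

When $\psi\notin L^3$, we have shown that the scale $n^{2/3}$ is wrong, but we have not identified the correct limit. For eigenfunctions with regularly varying tails of index in $(2,3)$, the natural candidates are the continuum graphs of \cite{BDW}, in line with \cite[Remark 4]{B+}. Proving this by our method would need a substitute for Lemma \ref{lem:path}, since the height is no longer proportional to the load.

Remark \ref{rem:reg} and Proposition \ref{prop:sharp}(b) show that the leading eigenvalue need not locate the critical window for sparser graphs or rougher kernels. We do not know whether a spectral gap still forces the Erd\H{o}s--R\'enyi limit in those cases, once the window is recentred. Finally, our proof uses independence of the edges throughout. It does not replace the abstract theorem \cite[Theorem 3.4]{B+}, which also applies to dependent models such as bounded-size rules.

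\begin{thebibliography}{99}
\bibitem{ABG} L. Addario-Berry, N. Broutin and C. Goldschmidt, \emph{The continuum limit of critical random graphs}, Probab. Theory Related Fields 152 (2012).
\bibitem{ABGM} L. Addario-Berry, N. Broutin, C. Goldschmidt and G. Miermont, \emph{The scaling limit of the minimum spanning tree of the complete graph}, Ann. Probab. 45 (2017).
\bibitem{AN} M. Aizenman and C. M. Newman, \emph{Tree graph inequalities and critical behavior in percolation models}, J. Stat. Phys. 36 (1984).
\bibitem{Ald} D. Aldous, \emph{Brownian excursions, critical random graphs and the multiplicative coalescent}, Ann. Probab. 25 (1997).
\bibitem{B+} J. Baslingker, S. Bhamidi, N. Broutin, S. Sen and X. Wang, \emph{Scaling limits and universality: Critical percolation on weighted graphs converging to an $L^3$ graphon}, arXiv:2303.10082.
\bibitem{BSW} S. Bhamidi, S. Sen and X. Wang, \emph{Continuum limit of critical inhomogeneous random graphs}, arXiv:1404.4118.
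\bibitem{BBN} A. Blanc-Renaudie, N. Broutin and A. Nachmias, \emph{The scaling limit of critical hypercube percolation}, arXiv:2401.16365.
\bibitem{BBCR} B. Bollob\'as, C. Borgs, J. Chayes and O. Riordan, \emph{Percolation on dense graph sequences}, Ann. Probab. 38 (2010).
\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan, \emph{The phase transition in inhomogeneous random graphs}, Random Structures Algorithms 31 (2007).
\bibitem{BDW} N. Broutin, T. Duquesne and M. Wang, \emph{Limits of multiplicative inhomogeneous random graphs and L\'evy trees: Limit theorems}, arXiv:2002.02769.
\bibitem{CMW} M. Christoph, P. Morawski and Y. Wigderson, \emph{The critical probability for percolation on finite graphs}, arXiv:2608.19145.
\bibitem{Cla} D. Clancy Jr., \emph{Component sizes of rank-2 multiplicative random graphs}, arXiv:2410.09224.
\bibitem{HS} W. Hu and W. Sun, \emph{Perron--Wright asymptotics and critical component processes for inhomogeneous random graphs}, arXiv:2610.23003.
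\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{Jan} S. Janson, \emph{Graphons, cut norm and distance, couplings and rearrangements}, NYJM Monographs 4, 2013.
\bibitem{KG} V. Koltchinskii and E. Gin\'e, \emph{Random matrix approximation of spectra of integral operators}, Bernoulli 6 (2000).
\bibitem{Mie} G. Miermont, \emph{Invariance principles for spatial multitype Galton--Watson trees}, Ann. Inst. Henri Poincar\'e Probab. Stat. 44 (2008).
\end{thebibliography}

\end{document}
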